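\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:}\par\noindent}
\newcommand{\step}[1]{\smallskip\noindent\underline{\bf #1}: }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A short proof of global existence for diagonal hyperbolic
systems with large monotone data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
\noindent{\small El Hajj and Monneau constructed global continuous solutions
of one-dimensional diagonal hyperbolic systems with large non-decreasing data.
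We give a short proof, based on an ordinary differential equation on a lattice
for which the gradient entropy estimate comes from a single identity. We obtain
all their conclusions under their hypotheses, with one exception. The bound on
the entropy dissipation of the limit is proved when the symmetric part of the
Jacobian of the velocities is positive semidefinite, a property that their
argument also uses, although they assume non-negativity only on the positive
cone. An independent appendix extends this bound to further systems, including
all strictly hyperbolic ones satisfying their hypotheses.}

\medskip
\noindent{\small{\bf AMS Classification:} 35L45, 35L60, 35A01.}\\
\noindent{\small{\bf Key words:} Diagonal hyperbolic system, monotone data,
gradient entropy, upwind approximation.}

\section{Introduction and main result}

\subsection{The problem and the assumptions}

We look for $u=(u^1,\dots,u^d)$ such that
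\begin{equation}\label{sys}
\partial_t u^i+\lambda^i(u)\,\partial_x u^i=0\quad\mbox{on }(0,+\infty)\times\R,
\qquad u^i(0,\cdot)=u_0^i,\qquad i=1,\dots,d.
\end{equation}
The states lie in a box $U=\prod_i[\alpha^i,\beta^i]$. The norm of a vector, or
of a vector-valued function, is the sum of the norms of its components. Write
$\lambda^i_{,j}=\partial\lambda^i/\partial u^j$ and
$$\Gamma_{ij}(u)=\tfrac12\big(\lambda^i_{,j}(u)+\lambda^j_{,i}(u)\big),\qquad
Q(u,\xi)=\sum_{i,j}\lambda^i_{,j}(u)\,\xi_i\xi_j=\Gamma(u)\xi\cdot\xi .$$
The assumptions are those of El Hajj and Monneau \cite{EM}, except that
$\lambda$ need only be $C^1$:
\begin{itemize}
\item[$(H1)$] $\lambda\in C^1(U;\R^d)$, with $|\lambda^i(u)|\le M_0$ and
$|\lambda^i(u)-\lambda^i(v)|\le M_1|u-v|$ on $U$;
\item[$(H2)$] $Q(u,\xi)\ge0$ for all $u\in U$ and $\xi\in[0,+\infty)^d$;
\item[$(H3)$] $u_0$ takes values in $U$, and each $u_0^i$ is non-decreasing
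with $\partial_xu_0^i\in L\log L(\R)$.
\end{itemize}
The space $L\log L(\R)$ is defined by the convex function $\Phi(a)=a\ln(e+a)$,
$a\ge0$, through the norm
$\|w\|_{L\log L}=\inf\{\mu>0:\int_\R\Phi(|w|/\mu)\le1\}$. Since
$\mu\Phi(a)\le\Phi(\mu a)\le\mu^2\Phi(a)$ for $\mu\ge1$, a scalar function $w$
satisfies
\begin{equation}\label{norm}
\|w\|_{L\log L}\le1+\int_\R\Phi(|w|),\qquad
\int_\R\Phi(|w|)\le\big(1+\|w\|_{L\log L}\big)^2 .
\end{equation}
We use $\Phi$ itself as the entropy, and set
$$S[w]=\sum_i\int_\R\Phi(w^i)\,dx,\qquad
C_1(t)=S[\partial_xu_0]+2e\,d\,M_1\|u_0\|_{L^\infty}\,t,\qquad
\omega(r)=\frac1{\ln(1+1/r)},$$
with $\omega(0)=0$.

\subsection{Main result}

\begin{theo}\label{main}{\bf (Global continuous solution)}\\
Under $(H1)$, $(H2)$ and $(H3)$, there is a continuous function
$u:[0,+\infty)\times\R\to U$ with $u(0,\cdot)=u_0$ and the following properties.

\smallskip\noindent i) {\bf Weak solution.} For every $t\ge0$, the function
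$u(t,\cdot)$ is non-decreasing and
\begin{equation}\label{bounds}
\|u^i(t,\cdot)\|_{L^\infty}\le\|u_0^i\|_{L^\infty},\qquad
S[\partial_xu(t,\cdot)]\le C_1(t).
\end{equation}
In particular $\partial_xu\in[L^\infty((0,T);L\log L(\R))]^d$ for all $T>0$.
The function $u$ solves (\ref{sys}) in the sense of distributions, and
$u-u_0\in[C([0,+\infty);L\log L(\R))]^d$.

\smallskip\noindent ii) {\bf Modulus of continuity.} For
$0\le t\le t+\delta\le T$, $x\in\R$ and $h\ge0$,
\begin{equation}\label{modulus}
|u(t+\delta,x+h)-u(t,x)|\le C_2\big(\omega(\delta)+\omega(h)\big),\qquad
C_2=5(M_0+1)(C_1(T)+d).
\end{equation}

\noindent iii) {\bf Entropy dissipation.} If moreover $\Gamma$ is positive
semidefinite on $U$, then for every $t\ge0$,
\begin{equation}\label{entropy}
S[\partial_xu(t,\cdot)]+\int_0^t\!\!\int_\R Q(u,\partial_xu)\,dx\,ds\le C_1(t).
\end{equation}
\end{theo}

\begin{rem}{\bf (Comparison with \cite[Theorem 1.1]{EM})}\\ \rm
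By (\ref{norm}), the constants depend on the same quantities as in \cite{EM}.
The entropy used there is $f(a)=(a\ln a+1/e)\mathbf 1_{\{a\ge1/e\}}$. We have
$f\le\Phi$, because $a\ln(1+e/a)$ is increasing and exceeds $1/e$ at $a=1/e$.
So our estimates imply those for $f$. Continuity in time with values in
$L\log L(\R)$ is stated in \cite{EM} for $u$. It has to be read for $u-u_0$,
since a non-zero monotone function is not integrable.
\end{rem}

\begin{rem}\label{gap}{\bf (What is not proved here)}\\ \rm
In \cite{EM}, the bound on the double integral in (\ref{entropy}) is stated
under $(H2)$ alone. We do not prove it in that generality, and we do not know
whether it holds. The argument of \cite{EM} does not reach it either: Step 2 of
the proof of Theorem 1.1 there takes the square root of $\Gamma$, which requires
$\Gamma$ to be positive semidefinite. This does not follow from $(H2)$, as
$\lambda(u)=(u^2,u^1)$ shows. Thus Theorem \ref{main} contains everything
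that this argument establishes, and it covers both examples of \cite{EM}
(dislocation densities and crossing eigenvalues).

In the Appendix we show that the lower semicontinuity behind that step can fail
under $(H2)$. We also prove (\ref{entropy}) when semidefiniteness is required
only within each group of equal velocities.
\end{rem}

\subsection{Related literature}

The gradient entropy estimate for (\ref{sys}) is due to El Hajj and Monneau
\cite{EM}, following Cannone et al.\ \cite{CEMR}. Their proof relies on the
global theory of a parabolic regularization, mollification and duality in Orlicz
spaces, a $W^{-1,1}$ estimate and Simon's compactness lemma. None of these is
needed below. We keep their averaging argument for continuity in time.

The closest earlier work is that of Monasse and Monneau \cite{MM}, who obtain a
continuous solution as the limit of a semi-explicit upwind scheme. The idea that
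upwinding preserves the gradient entropy estimate is theirs, and so is the use
of $(H2)$ on the segment joining two neighbouring states. Their scheme requires
a nonlinear equation to be solved at each grid point, under two CFL conditions.
They estimate $a\ln a$ and its truncation $f$ separately, and their convergence
theorem does not include the dissipation term.

We simplify this approach in three ways. Time stays continuous, so there is no
implicit step and no CFL condition. A moving frame makes all velocities
positive, so there is one upwind direction. Finally, one computation with $\Phi$
gives the $L\log L$ bound and the dissipation together.

Semi-discrete upwind approximations are classical; see for instance Bianchini
\cite{Bia}. For other results on (\ref{sys}), see \cite{EM2} (uniqueness),
\cite{BEO} (Lipschitz data) and \cite{JR} (discontinuous monotone data for
uniformly strictly hyperbolic systems).

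\subsection{Plan of the paper}

Section \ref{approx} solves the lattice system, Section \ref{estimates} gives
the uniform estimates, and Section \ref{limit} proves Theorem \ref{main}. The
Appendix (Section \ref{app}) is not used in that proof.

\section{An approximated system on a lattice}\label{approx}

Let $c=M_0+1$. If $\tilde u$ solves (\ref{sys}) with velocities $\lambda^i+c$,
then $\tilde u(t,x+ct)$ solves it with velocities $\lambda^i$. This shift
changes neither $M_1$ nor $Q$. Until the last step of Section \ref{limit}, we
therefore assume
$$1\le\lambda^i\le\Lambda:=2M_0+1 .$$
For $\e>0$, consider the following system for $v_k(t)\in\R^d$, $k\in\Z$:
\begin{equation}\label{ode}
\dot v_k^i+\lambda_k^i\,w_k^i=0,\quad v_k(0)=u_0(k\e),\qquad\mbox{where}\quad
\lambda_k=\lambda(v_k),\quad w_k=\frac{v_k-v_{k-1}}\e .
\end{equation}
Let $K$ be the set of non-decreasing sequences with values in the box
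$U_0=\prod_i[u_0^i(-\infty),u_0^i(+\infty)]$. It is a bounded closed convex
subset of $\ell^\infty(\Z;\R^d)$.

\begin{lem}\label{exist}{\bf (Global non-decreasing solution)}\\
System (\ref{ode}) has a $C^1$ solution $v:[0,+\infty)\to K$.
\end{lem}

\pf{Lemma \ref{exist}}
We use a classical device (see Brezis \cite[Chapter I]{Bre}). For $v\in K$, set
$$F(v)_k^i=v_k^i-\frac{\lambda^i(v_k)}\Lambda\,(v_k^i-v_{k-1}^i)
\in[v_{k-1}^i,v_k^i].$$
Then $F$ maps $K$ into $K$, and it is Lipschitz by $(H1)$. With
$\tau=\e/\Lambda$, system (\ref{ode}) reads $\tau\dot v=F(v)-v$, that is,
$$v(t)=e^{-t/\tau}v(0)+\int_0^t\frac{e^{-(t-s)/\tau}}\tau\,F(v(s))\,ds .$$
The right-hand side is an average of elements of $K$. Hence the Picard iterates
stay in $C([0,T];K)$, where they converge, for every $T>0$. \fin

Let $u^\e(t,\cdot)$ be the piecewise affine function with $u^\e(t,k\e)=v_k(t)$.
On the cell $I_k=((k-1)\e,k\e]$, put $\bar u^\e=v_k$ and
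$w^\e=\partial_xu^\e=w_k$. Since $v(t)\in K$,
\begin{equation}\label{mass}
w_k^i\ge0,\qquad\int_\R|w^\e|\,dx=\e\sum_k|w_k|\le2\|u_0\|_{L^\infty}.
\end{equation}

\section{Estimates uniform in $\e$}\label{estimates}

For a $C^1$ function $\eta$ on $[0,+\infty)$, set
$$g_\eta(a)=a\eta'(a)-\eta(a),\qquad
R_\eta(b,a)=\eta(b)-\eta(a)-\eta'(a)(b-a).$$
Fix a component $i$ and omit it from the notation. By (\ref{ode}), we have
$\e\dot w_k=\lambda_{k-1}w_{k-1}-\lambda_kw_k$. Multiply this by $\eta'(w_k)$ and
use $\eta'(a)b=\eta(b)+g_\eta(a)-R_\eta(b,a)$ with $a=w_k$, first for
$b=w_{k-1}$ and then for $b=w_k$. We get the basic identity
\begin{equation}\label{id}
\e\frac d{dt}\eta(w_k)+\lambda_k\eta(w_k)-\lambda_{k-1}\eta(w_{k-1})
=-(\lambda_k-\lambda_{k-1})\,g_\eta(w_k)-\lambda_{k-1}R_\eta(w_{k-1},w_k).
\end{equation}

\begin{pro}\label{ent}{\bf (Gradient entropy inequality on the lattice)}\\
For all $\e>0$ and $t\ge0$,
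\begin{equation}\label{key}
S[w^\e(t)]+\int_0^t\!\!\int_\R Q(u^\e,w^\e)
+\int_0^t\sum_{i,k}R_\Phi(w_{k-1}^i,w_k^i)\le C_1(t),
\end{equation}
and the three terms on the left are non-negative.
\end{pro}

\pf{Proposition \ref{ent}}
Non-negativity follows from $(H2)$ and the convexity of $\Phi$. Since
$g_\Phi(a)=a^2/(e+a)$, we have $0\le a-g_\Phi(a)\le e$. By the chain rule on
$I_k$,
$$\sum_i(\lambda_k^i-\lambda_{k-1}^i)\,w_k^i=\int_{I_k}Q(u^\e,w^\e)\,dx .$$
As $|\lambda_k^i-\lambda_{k-1}^i|\le M_1\e|w_k|$, it follows that
$$\sum_i(\lambda_k^i-\lambda_{k-1}^i)\,g_\Phi(w_k^i)
\ge\int_{I_k}Q(u^\e,w^\e)\,dx-e\,d\,M_1\,\e|w_k| .$$
Take $\eta=\Phi$ in (\ref{id}), sum over $i$ and $|k|\le N$, and integrate on
$(0,t)$. The fluxes $\lambda_k^i\Phi(w_k^i)$ telescope. By (\ref{mass}), for
fixed $\e$ they are bounded and tend to $0$ as $|k|\to\infty$, so the boundary
terms vanish as $N\to\infty$ by dominated convergence. Using
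$\lambda_{k-1}^i\ge1$ and (\ref{mass}), we bound the left-hand side of
(\ref{key}) by $S[w^\e(0)]+2e\,d\,M_1\|u_0\|_{L^\infty}t$. Finally, $w_k(0)$ is
the mean of $\partial_xu_0$ on $I_k$, so $S[w^\e(0)]\le S[\partial_xu_0]$ by
Jensen's inequality. \fin

\begin{cor}\label{equi}{\bf (Equi-integrability and equicontinuity)}\\
Let $B=C_1(T)+d$ and $0\le t\le t+\delta\le T$. For every set $E\subset\R$ of
measure at most $r$,
\begin{equation}\label{ui}
\int_E|w^\e(t,x)|\,dx\le B\,\omega(r).
\end{equation}
Moreover, for $x\in\R$ and $h\ge0$,
\begin{equation}\label{ec}
\begin{aligned}
|u^\e(t,x+h)-u^\e(t,x)|&\le B\,\omega(h),\\
|u^\e(t+\delta,x)-u^\e(t,x)|&\le2(\Lambda+1)B\,\omega(\delta).
\end{aligned}
\end{equation}
\end{cor}

\pf{Corollary \ref{equi}}
For $a\ge0$ and $r>0$, the concavity of the logarithm gives
$$a\ln\Big(1+\frac1r\Big)\le a\ln\Big(e+a+\frac1r\Big)
\le\Phi(a)+\frac a{r(e+a)}\le\Phi(a)+\frac1r .$$
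Take $a=w^{\e,i}$, integrate on $E$, sum over $i$ and use (\ref{key}). This
proves (\ref{ui}), and hence the first line of (\ref{ec}).

On $I_k$, the derivative $\partial_tu^\e$ is a convex combination of
$\dot v_{k-1}$ and $\dot v_k$. Thus
$|\partial_tu^\e(t,y)|\le\Lambda\big(|w^\e(t,y-\e)|+|w^\e(t,y)|\big)$. For
$\delta>0$, estimate (\ref{ui}) then gives
$$\frac1\delta\int_x^{x+\delta}|u^\e(t+\delta,y)-u^\e(t,y)|\,dy
\le2\Lambda B\,\omega(\delta).$$
By the first line of (\ref{ec}), replacing $y$ by $x$ changes the integrand by
at most $2B\omega(\delta)$. This proves the second line. \fin

\section{The limit $\e\to0$ and proof of Theorem \ref{main}}\label{limit}

\pf{Theorem \ref{main}}
\step{Step 1 (Compactness)}
By (\ref{ec}) and the Arzel\`a--Ascoli theorem, $u^\e$ converges along a
sequence $\e\to0$, locally uniformly on $[0,+\infty)\times\R$, to a function
$u$. So does $\bar u^\e$, because $|\bar u^\e-u^\e|\le B\omega(\e)$ for
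$t\le T$. The limit takes values in $U_0$, which gives the $L^\infty$ bound in
(\ref{bounds}). It is non-decreasing in $x$, equals $u_0$ at $t=0$, and
satisfies (\ref{ec}).

Fix $t$ and a bounded interval $I$. By (\ref{ui}) and the Dunford--Pettis
theorem, $w^\e(t)$ is relatively weakly compact in $L^1(I)$. Its only possible
limit is $w(t):=\partial_xu(t,\cdot)$, so the whole sequence converges weakly
to $w(t)$. The functional $\int_I\Phi$ is convex and lower semicontinuous on
non-negative $L^1$ functions, hence weakly lower semicontinuous. Letting $I$
increase to $\R$, we get
\begin{equation}\label{lscS}
S[w(t)]\le\liminf_{\e\to0}S[w^\e(t)]\le C_1(t).
\end{equation}

\step{Step 2 (The equation)}
Let $\psi^\e\to\psi$ uniformly, where these functions are bounded, measurable
and vanish outside a fixed compact set. Weak convergence at each time,
(\ref{mass}) and dominated convergence in $t$ give
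\begin{equation}\label{prod}
\iint\psi^\e\,w^{\e,i}\longrightarrow\iint\psi\,w^i .
\end{equation}
System (\ref{ode}) says exactly that
$\partial_t\bar u^{\e,i}+\lambda^i(\bar u^\e)\,w^{\e,i}=0$. Test this against
$\varphi\in C_c^\infty((0,+\infty)\times\R)$ and apply (\ref{prod}) with
$\psi^\e=\varphi\lambda^i(\bar u^\e)$. This shows that $u$ solves (\ref{sys}).

\step{Step 3 (The dissipation)}
In this step only, assume that $\Gamma$ is positive semidefinite. Let
$E_n=\{(s,x):0<s<t,\ |x|\le n,\ |w(s,x)|\le n\}$ and $\xi=w\mathbf 1_{E_n}$.
Expanding $Q(u^\e,w^\e-\xi)\ge0$ gives
$$Q(u^\e,w^\e)\ge2\,\Gamma(u^\e)\xi\cdot w^\e-Q(u^\e,\xi).$$
By (\ref{prod}), the integral of the right-hand side tends to
$\iint_{E_n}Q(u,w)$. Letting $n\to\infty$, we obtain
$$\int_0^t\!\!\int_\R Q(u,w)\le\liminf_{\e\to0}\int_0^t\!\!\int_\R Q(u^\e,w^\e).$$
Together with the first inequality in (\ref{lscS}) and with (\ref{key}), this
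proves (\ref{entropy}).

\step{Step 4 (Return to the original frame)}
Replace $u(t,x)$ by $u(t,x+ct)$. This function solves the original system, and
(\ref{bounds}) and (\ref{entropy}) are unchanged. Bernoulli's inequality gives
$\omega(c\delta)\le c\,\omega(\delta)$, and $\Lambda+1=2c$. Hence (\ref{ec})
bounds the left-hand side of (\ref{modulus}) by
$$B\omega(h)+B\omega(c\delta)+4cB\,\omega(\delta)
\le5cB\big(\omega(\delta)+\omega(h)\big).$$
Finally, $|\partial_tu^i|\le M_0\,\partial_xu^i$ by the equation. Minkowski's
inequality, (\ref{norm}) and (\ref{bounds}) then give, for $0\le s\le t\le T$,
$$\|u^i(t,\cdot)-u^i(s,\cdot)\|_{L\log L}\le M_0\big(1+C_1(T)\big)(t-s).$$
This completes the proof. \fin

\section{Appendix: The dissipation without semidefiniteness}\label{app}

\subsection{Failure of lower semicontinuity}

Take $U=[0,1]^2$ and $\lambda(u)=(u^2,u^1)$. Then $Q(u,\xi)=2\xi_1\xi_2$, so
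$(H2)$ holds. With $\rho(y)=\min(1,\max(0,y))$, set
$$u_n^1=\frac1n\sum_{k=0}^{n-1}\rho\big(2nx-2k(1+t)\big),\qquad
u_n^2=\frac1n\sum_{k=1}^{n}\rho\big(2nx-2k(1+t)+1\big).$$
The ramp of index $k$ in either component moves at speed $k/n$, and on that ramp
the other component is constant and equal to $k/n$. So $u_n$ is a Lipschitz
solution of the system, with $0\le\partial_xu_n^i\le2$ and
$Q(u_n,\partial_xu_n)=0$ almost everywhere. Yet $u_n$ converges uniformly to
$u^1=u^2=\rho(x/(1+t))$, for which $\int_\R Q(u,\partial_xu)\,dx=2/(1+t)$.

Thus, under $(H2)$, the dissipation is not lower semicontinuous, even along exact
solutions. This does not contradict (\ref{entropy}), since the initial gradients
converge only weakly.

\subsection{Semidefiniteness within groups of equal velocities}

In the example, the two velocities of the limit coincide. We show that such
coincidences are the only obstruction. For $z\in U$, partition $\{1,\dots,d\}$
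into groups $J$ according to the value of $\lambda^i(z)$. Let $V$ be the set of
states $z$ for which every block $(\Gamma_{ij}(z))_{i,j\in J}$ is positive
semidefinite. Since $(H2)$ gives $\Gamma_{ii}\ge0$, the set $V$ contains every
state at which the velocities are pairwise distinct.

\begin{pro}\label{ext}{\bf (Dissipation bound on $V$)}\\
Under $(H1)$, $(H2)$ and $(H3)$, the solution constructed above satisfies, for
every $t\ge0$,
$$S[\partial_xu(t,\cdot)]+\int_0^t\!\!\int_\R\mathbf 1_V(u)\,Q(u,\partial_xu)
\le C_1(t).$$
In particular (\ref{entropy}) holds whenever $V=U$, and so for strictly
hyperbolic systems.
\end{pro}

The proof follows Tartar's method \cite{Tar} and uses two classical results.
\begin{itemize}
\item[(a)] {\it Young measures} \cite{Ball}. Let $w^\e$ take values in
$[0,+\infty)^d$ and converge weakly to $w$ in $L^1_{loc}$. Along a subsequence,
there are probability measures $\nu=\nu_{t,x}$ on $[0,+\infty)^d$, with mean
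$w(t,x)$, such that $H(w^\e)\to\langle\nu,H\rangle$ weakly-$\star$ in $L^\infty$
for every bounded continuous $H$.
\item[(b)] {\it The div--curl lemma, combined with Murat's lemma}
\cite{Mur,Tar}. Let $(a^\e,p^\e,b^\e,q^\e)\to(a,p,b,q)$ weakly-$\star$ in
$L^\infty$ on an open subset of $\R^2$. If $\partial_ta^\e+\partial_xp^\e$ and
$\partial_tb^\e+\partial_xq^\e$ are bounded in $L^1_{loc}$, then
$a^\e q^\e-p^\e b^\e\to aq-pb$ weakly-$\star$.
\end{itemize}

\pf{Proposition \ref{ext}}
We work in the moving frame and along the subsequence given by (a). Let
$0\le\chi_n\uparrow1$ be continuous cut-offs with compact support in $\R^d$. By
$(H2)$, we have $Q(u^\e,w^\e)\ge\chi_n(w^\e)\,Q(u^\e,w^\e)$. Integrate this on
$(0,t)\times(-n,n)$, let $\e\to0$ and then $n\to\infty$. With (\ref{key}) and
(\ref{lscS}), we find
$$S[w(t)]+\int_0^t\!\!\int_\R\langle\nu,Q(u,\cdot)\rangle\le C_1(t).$$
The integrand is non-negative. It therefore suffices to prove that
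$\langle\nu,Q(u,\cdot)\rangle\ge Q(u,w)$ almost everywhere on $\{u\in V\}$.

\step{Step 1 (Different velocities give uncorrelated gradients)}
Let $\eta\in C^2([0,+\infty))$ be constant on some interval $[L,+\infty)$. Then
$\eta$ and $g_\eta$ are bounded. Since $\Phi''$ is positive and continuous,
Taylor's formula with integral remainder gives
\begin{equation}\label{taylor}
|R_\eta(b,a)|+|\eta(b)-\eta(a)|^2\le C_\eta\,R_\Phi(b,a)\qquad
\mbox{for all }a,b\ge0 .
\end{equation}
Indeed, $|\eta''|\le C\Phi''$, and $R_\Phi(b,a)$ is at least a positive multiple
of $|\min(b,L)-\min(a,L)|^2$.

Let $p^{\e,i}$ be the piecewise affine function of $x$ equal to
$\lambda_k^i\,\eta(w_k^i)$ at $x=k\e$. By (\ref{id}), (\ref{taylor}),
(\ref{mass}) and (\ref{key}), the function
$\partial_t\eta(w^{\e,i})+\partial_xp^{\e,i}$ is bounded in
$L^1((0,T)\times\R)$. By (\ref{taylor}) and (\ref{key}), we also have
$$\int_0^T\e\sum_k|\eta(w_k^i)-\eta(w_{k-1}^i)|^2\,dt\le C_\eta\,C_1(T)\,\e .$$
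Since $\bar u^\e\to u$ locally uniformly, it follows that
$p^{\e,i}-\lambda^i(u)\,\eta(w^{\e,i})\to0$ in $L^2_{loc}$. Applying (b) to the
components $i$ and $j$, we get, almost everywhere,
$$\big(\lambda^j(u)-\lambda^i(u)\big)
\Big(\langle\nu,\eta(\xi_i)\eta(\xi_j)\rangle
-\langle\nu,\eta(\xi_i)\rangle\langle\nu,\eta(\xi_j)\rangle\Big)=0 .$$
Now take a sequence of such functions with $0\le\eta_n(a)\uparrow a$. By monotone
convergence, $\langle\nu,\xi_i\xi_j\rangle=w^iw^j$ almost everywhere on
$\{\lambda^i(u)\ne\lambda^j(u)\}$.

\step{Step 2 (Conclusion)}
At a point where $u\in V$, split $Q(u,\xi)$ into the blocks of the groups $J$
and the terms coupling two different groups. By Step 1, each coupling term is
$\nu$-integrable, and its mean is its value at $w$. Each block is non-negative
and convex, so its mean is at least its value at $w$, by Jensen's inequality.
Hence $\langle\nu,Q(u,\cdot)\rangle\ge Q(u,w)$. \fin

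Under $(H2)$ alone, the only part of \cite[Theorem 1.1]{EM} left unproved is
therefore the bound on the dissipation over the set $\{u\notin V\}$.

\end{document}
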